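\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newfont{\cyr}{wncyr10 scaled 1100}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[teo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\cl}{\mathcal}
\newcommand{\fr}{\mathfrak}
\newcommand{\Sha}{\mbox{\cyr{X}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}
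\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Vanishing of Selmer groups over ring class fields]{A short proof of the vanishing of Selmer groups over ring class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G40}
\keywords{elliptic curves, Selmer groups, theta elements, Shimura curves}

\begin{abstract}
Longo and Vigni proved that if the $L$-function of a rational elliptic curve, twisted by a ring class character $\chi$, is non-zero at the central point, then the $\chi$-part of the $p$-Selmer group over the ring class field is trivial for almost all $p$. We give a short proof of their theorem, under the same hypotheses, by showing that a theta element annihilates the whole $p$-Selmer group. The explicit reciprocity law behind this fact is obtained from a harmonic function on the dual graph of a Shimura curve. No level raising theorem, multiplicity one result or form of Ihara's lemma is needed.
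\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E_{/\Q}$ without complex multiplication, with conductor $N$ and newform $f=\sum_{n\geq1}a_nq^n$, and an imaginary quadratic field $K$ whose discriminant $D$ is coprime to $N$. Write $N=N^+N^-$, where the prime factors of $N^+$ split in $K$ and those of $N^-$ are inert. We work throughout under

\begin{ass} \label{ass-N}
The integer $N^-$ is a product of an odd number of distinct primes.
\end{ass}

Given $c\geq1$ coprime to $ND$, let $H_c$ be the ring class field attached to the order $\cl O_c=\Z+c\cl O_K$, put $G_c:=\Gal(H_c/K)$, and let $\chi:G_c\to\C^\times$ be a character, not necessarily primitive. If $\fr p$ is a prime of $\Z[\chi]$ above a prime number $p$, the completion $\W$ of $\Z[\chi]$ at $\fr p$ is a $\Z[G_c]$-algebra through $\chi$, and we abbreviate $M\otimes_{\Z[G_c]}\W$ to $M\otimes_\chi\W$. The purpose of this note is to give a simple proof of the following result \cite[Theorem 1.2]{LV}.

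\begin{teo}[Longo--Vigni] \label{main}
Suppose that $L_K(f,\chi,1)\neq0$. Then, for every prime $p$ outside a finite set and every $\fr p$ above $p$,
\[ \Sel_p(E/H_c)\otimes_\chi\W=0,\qquad\Sha(E/H_c)[p]\otimes_\chi\W=0. \]
\end{teo}

We deduce it from a statement in which no character appears. In Section \ref{theta-sec} we recall the theta element $\theta\in\Z[G_c]$, whose coefficients are the values at Gross points of a quaternionic eigenform $\phi$ corresponding to $f$.

\begin{teo} \label{ann}
For every prime $p$ satisfying Assumption \ref{ass-p}, hence for almost every $p$,
\[ \theta\cdot\Sel_p(E/H_c)=0. \]
\end{teo}

Theorem \ref{main} follows at once, because $\theta$ acts on $M\otimes_\chi\W$ as $\chi(\theta)$, and $|\chi(\theta)|^2$ is a non-zero multiple of $L_K(f,\chi,1)$ when the Gross points have the same conductor as $\chi$. The consequences drawn in \cite{LV} for $p^n$-Selmer groups, for Mordell--Weil groups and for Selmer groups over $K$ are recovered in \S\ref{appl-subsec}.

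The earlier work closest to ours is the following.
\begin{itemize}
\item Bertolini and Darmon \cite{BD05}, continuing \cite{BD97}, introduced the strategy that we follow: Heegner points on a Shimura curve of discriminant $N^-\ell$, for an auxiliary ``admissible'' prime $\ell$, give cohomology classes whose ramification at $\ell$ is measured by $\theta$.
\item Longo and Vigni \cite{LV} reached non-ordinary $p$ by means of flat cohomology; our Lemma \ref{good-lemma} is their argument. As in \cite{BD05}, their reciprocity law rests on Ribet's level raising, on a multiplicity one theorem, and on the absence of congruences modulo $p$ between $\phi$ and other forms.
\item Nekov\'a\v r \cite{Ne} treated Hilbert modular forms under very weak hypotheses. He showed that a weak form of level raising suffices and that the theorem of Boston, Lenstra and Ribet can replace multiplicity one. We borrow the latter idea. For later developments see \cite{Ch}, \cite{Ta} and \cite{Sw}.
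\item Along the anticyclotomic $\Z_p$-extension, for ordinary $p$, Kim \cite{Ki} expresses Fitting ideals of Selmer groups in terms of theta elements, starting from the Iwasawa main conjecture.
\end{itemize}

There are two simplifications with respect to these proofs. The first is in the reciprocity law. Let $J$ be the Jacobian of the Shimura curve and let $F=\Q_{\ell^2}$. The usual route computes the component group of $J$ at $\ell$ as a Hecke module and compares it with singular cohomology through the monodromy pairing. We use instead that admissibility of $\ell$ makes $\phi$, up to signs, a harmonic function modulo $p$ on the dual graph. Such a function determines a unique homomorphism $J(F)\to\F_p$ (Lemma \ref{harmonic-lemma}), which is induced by a unique $G_F$-map $J[p]\to\mu_p$ (Lemma \ref{toric-lemma}). Uniqueness gives Hecke equivariance with no computation, and the map to $\mu_p$ then singles out a quotient $J[p]\to E[p]$ for which the reciprocity law holds by construction. The second simplification is to prove an annihilation theorem, as Thaine \cite{Th} did for class groups. Then neither $\chi$-components nor twisted Galois modules intervene, and the \v Cebotarev argument concerns a single cocycle with values in $E[p]$.

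Besides standard facts on abelian varieties and Galois cohomology, we quote the special value formula (Theorem \ref{gross}), the basic theory of Shimura curves and their $\ell$-adic uniformization (Section \ref{shimura-sec}), Serre's open image theorem, Raynaud's theorem on finite flat group schemes, and an algebraic result of Boston, Lenstra and Ribet (Theorem \ref{blr}). Everything else is proved here.

\vskip 2mm

\noindent\emph{Notation and conventions.} We write $H$ for $H_c$, $\tau\in\Gal(H/\Q)$ for a complex conjugation, and $G_L$ for the absolute Galois group of a field $L$. For a ring $A$ we set $\widehat A:=A\otimes\widehat\Z$ and $A_q:=A\otimes\Z_q$; a superscript $(\ell)$ means that the component at $\ell$ is omitted.

\section{Theta elements and the Gross--Zhang formula} \label{theta-sec}

By Assumption \ref{ass-N} there is a definite quaternion algebra $B$ over $\Q$ of discriminant $N^-$, and we may view $K$ as a subfield of it. For each divisor $c_0$ of $c$ there is an Eichler order $R\subset B$ of level $N^+$ with $R\cap K=\cl O_{c_0}$. Fix such a pair $(c_0,R)$. For a prime $q\nmid N$ identify $R_q$ with $\mathrm M_2(\Z_q)$ and write $R_q^\times\diag(q,1)R_q^\times=\coprod_{i=0}^qg_iR_q^\times$. The Hecke correspondence $T_q$ sends the coset of $b\in\widehat B^\times$ to the sum of the cosets of the $bg_i$. The Jacquet--Langlands correspondence provides a non-zero function
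\[ \phi:B^\times\backslash\widehat B^\times/\widehat R^\times\longrightarrow\Z,\qquad T_q\phi=a_q\phi\quad\text{for all $q\nmid N$}. \]
It is invariant under $\widehat\Q^\times=\Q^\times\widehat\Z^\times$. The Artin map $t\mapsto\sigma_t$ identifies $K^\times\backslash\widehat K^\times/\widehat{\cl O}_c^\times$ with $G_c$. Since $\cl O_c\subset R$, we can put $\phi(\sigma_t):=\phi(t)$ and define
\[ \theta:=\sum_{\sigma\in G_c}\phi(\sigma)\,\sigma\in\Z[G_c]. \]
Theorem \ref{ann} holds for every choice of $(c_0,R)$. The link with $L$-values is due to Waldspurger, Gross and Zhang, and we quote it from \cite[Theorem 1.2]{CST}.

\begin{teo} \label{gross}
If $\chi$ has conductor $c_0$ then $L_K(f,\chi,1)=C\,\bigl|\sum_{\sigma\in G_{c_0}}\phi(\sigma)\chi(\sigma)\bigr|^2$ for some $C>0$.
\end{teo}

The number $\chi(\theta)$ is $[H_c:H_{c_0}]$ times the sum in this formula. Hence, when $c_0$ is the conductor of $\chi$,
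\begin{equation} \label{nonzero}
L_K(f,\chi,1)\neq0\quad\Longrightarrow\quad\chi(\theta)\neq0.
\end{equation}

\section{Local conditions and Selmer groups}

For an abelian variety $A$ over a field $L$ of characteristic zero, let $\delta:A(L)\to H^1(L,A[p])$ be the Kummer map. The group $\Sel_p(E/H)$ consists of the $s\in H^1(H,E[p])$ with $\res_v(s)\in\delta(E(H_v))$ at every place $v$. It is stable under $\Gal(H/\Q)$ and sits in an exact sequence
\begin{equation} \label{descent}
0\longrightarrow E(H)/pE(H)\longrightarrow\Sel_p(E/H)\longrightarrow\Sha(E/H)[p]\longrightarrow0.
\end{equation}
Cup product and the Weil pairing define the local Tate pairing $\langle\,,\rangle_v$ on $H^1(H_v,E[p])$. The subgroup $\delta(E(H_v))$ is isotropic for it, and class field theory gives
\begin{equation} \label{global}
\sum_v\langle\res_v(x),\res_v(x')\rangle_v=0\qquad\text{for all $x,x'\in H^1(H,E[p])$};
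\end{equation}
see \cite[Ch. I]{Mi}.

Now let $L$ be a finite extension of $\Q_q$. The group $A(L)$ has a pro-$q$ subgroup of finite index, so
\begin{equation} \label{count}
\#\bigl(A(L)/pA(L)\bigr)=\#A(L)[p]\qquad\text{if $q\neq p$}.
\end{equation}

\begin{lemma} \label{good-lemma}
Let $A$ and $A'$ be abelian varieties over $L$ with good reduction. If $q=p$, assume that $p$ is odd and $L/\Q_p$ is unramified. Then every $G_L$-map $\pi:A[p]\to A'[p]$ satisfies $\pi_*\delta(A(L))\subset\delta(A'(L))$.
\end{lemma}

\begin{proof}
Let $\cl A$ and $\cl A'$ be the abelian schemes over $\cl O_L$ extending $A$ and $A'$. By Lang's theorem and Hensel's lemma $H^1_{\rm fppf}(\cl O_L,\cl A)=0$. The Kummer sequence of $\cl A$ therefore shows that $\delta(A(L))$ is the image of $H^1_{\rm fppf}(\cl O_L,\cl A[p])$ in $H^1(L,A[p])$, and likewise for $A'$. So it suffices to extend $\pi$ to a morphism $\cl A[p]\to\cl A'[p]$. If $q\neq p$ this is possible because both group schemes are finite \'etale. If $q=p$ it follows from Raynaud's theorem \cite[Corollaire 3.3.6]{Ra}: when the ramification index is less than $p-1$, passage to the generic fibre is fully faithful on commutative finite flat group schemes of $p$-power order.
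\end{proof}

\section{Admissible primes}

\subsection{Conditions on $p$}

From now on $p$ is a prime subject to

\begin{ass} \label{ass-p}
\mbox{}
\begin{enumerate}
\item $p\nmid6cND$;
\item the representation $\rho:G_\Q\to\GL_2(\F_p)$ on $E[p]$ is onto;
\item $E(H_v)[p]=0$ for every place $v\mid N$ of $H$.
\end{enumerate}
\end{ass}

Only finitely many primes are excluded, by Serre's theorem \cite{Se} and the finiteness of the torsion of $E(H_v)$. The fields $H$ and $\Q(E[p])$ are unramified outside $cD$ and $Np$ respectively, so their intersection is $\Q$. Thus $\rho(G_H)=\GL_2(\F_p)$.

\subsection{Admissible primes detect cohomology classes}

As in \cite{BD05}, a prime $\ell\nmid Npc$ is called \emph{admissible} if it is inert in $K$ and
\[ \ell^2\not\equiv1\pmod p,\qquad a_\ell\equiv\epsilon(\ell+1)\pmod p\quad\text{for some $\epsilon\in\{\pm1\}$}. \]
The next statement is of the same kind as \cite[Theorem 3.2]{BD05}.

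\begin{prop} \label{cebotarev}
A class in $H^1(H,E[p])$ which is trivial at every place above every admissible prime is zero.
\end{prop}

\begin{proof}
These classes form a $\tau$-stable subspace. If it is not zero, it contains a non-zero class on which $\tau$ acts by a sign $\epsilon$. Let $s$ be a cocycle representing this class and put $L:=H(E[p])$. The group $\Gal(L/H)=\GL_2(\F_p)$ contains the central element $-1$, so $H^1(L/H,E[p])=0$. Hence the homomorphism $s:G_L\to E[p]$ is non-zero. Its image is $G_H$-stable, so it is surjective.

Choose $g\in G_\Q$ with $g|_H=\tau$ and $\rho(g)=\epsilon\diag(1,2)$. For $n\in G_L$ we have $s(gng^{-1})=\epsilon g\,s(n)$, and therefore
\[ s\bigl((ng)^2\bigr)=s\bigl(n\cdot gng^{-1}\cdot g^2\bigr)=\diag(2,3)\,s(n)+s(g^2). \]
After replacing $g$ by a suitable $ng$, we may thus assume that the first coordinate of $s(g^2)$ is non-zero. Since $\rho(g^2)=\diag(1,4)$, this means that $s(g^2)\notin(g^2-1)E[p]$.

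Let $L'\supset L$ be a finite Galois extension of $\Q$ such that $s$ factors through $\Gal(L'/H)$. By the \v Cebotarev theorem, $g|_{L'}$ is the Frobenius element of a place of $L'$ above an unramified prime $\ell\nmid Npc$. Then $\ell$ is inert in $K$, and $\ell\equiv2$, $a_\ell\equiv3\epsilon$ modulo $p$, so $\ell$ is admissible. The decomposition group of this place in $\Gal(L'/H)$ contains $g^2$, so $s$ is not a coboundary on it. This is a contradiction.
\end{proof}

\subsection{Local cohomology at $\ell$} \label{local-subsec}

Fix an admissible prime $\ell$, with sign $\epsilon$, and let $F$ be the unramified quadratic extension of $\Q_\ell$. The ideal $\ell\cl O_K$ splits completely in $H$. So if $\iota:H\hookrightarrow F$ is any embedding, the embeddings $\iota\sigma$ with $\sigma\in G_c$ induce each place of $H$ above $\ell$ exactly once. Since $p\nmid\ell(\ell^2-1)$, we have
\begin{equation} \label{mu}
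\mu_p(F)=1,\qquad H^1(F,\mu_p)=F^\times/F^{\times p}=\F_p,
\end{equation}
the last identification being given by the valuation.

The Frobenius of $F$ acts on $E[p]$ with the distinct eigenvalues $1$ and $\ell^2$. Hence, as a $G_F$-module,
\begin{equation} \label{split}
E[p]\simeq\F_pQ\oplus\mu_p,
\end{equation}
where $Q$ generates $E(F)[p]$. Let $\omega:E[p]\to\mu_p$ be the Weil pairing with $Q$. By \eqref{split}, it is a basis of $\Hom_{G_F}(E[p],\mu_p)$.

\section{Shimura curves and the \v Cerednik--Drinfeld theorem} \label{shimura-sec}

This section collects the classical geometric facts that we use. None of them involves $E$.

\subsection{The curve $X$}

Let $X_{/\Q}$ be the Shimura curve attached to an Eichler order of level $N^+$ in the indefinite quaternion algebra of discriminant $N^-\ell$, and let $J$ be its Jacobian. The curve $X$ is smooth, projective and geometrically connected, with good reduction outside $N\ell$. For each prime $q\nmid N\ell$ it carries a Hecke correspondence $T_q$ of degree $q+1$, defined over $\Q$. For almost all $q$ the Eichler--Shimura relation
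\begin{equation} \label{ES}
\mathrm{Frob}_q^2-T_q\,\mathrm{Frob}_q+q=0
\end{equation}
holds on $J[p]$. See \cite{Sh} and \cite[Ch. III]{BC}.

\subsection{Uniformization at $\ell$}

Put
\[ Y:=\widehat B^{(\ell)\times}\big/\widehat\Q^{(\ell)\times}\widehat R^{(\ell)\times},\qquad\cl V:=\widehat B^\times/\widehat\Q^\times\widehat R^\times=\bigl(B_\ell^\times/\Q_\ell^\times R_\ell^\times\bigr)\times Y. \]
If $\cl T$ is the Bruhat--Tits tree of $B_\ell^\times=\GL_2(\Q_\ell)$, then $\cl V$ is the vertex set of the forest $\cl T\times Y$, and the neighbours of a vertex $x$ are the $\ell+1$ terms of $T_\ell x$. The \emph{parity} $n(x)\in\Z/2\Z$ of $x$ is that of the valuation of the reduced norm of $x_\ell$. Adjacent vertices have opposite parities. Let $\Gamma\subset B^\times/\Q^\times$ be the subgroup that preserves parity. The stabilizer in $\Gamma$ of a vertex $x$ or of an edge $e$ is finite, and we denote its order by $w(x)$ or $w(e)$.

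Let $\Omega$ be Drinfeld's upper half plane over $F$, so that $\Omega(F)=F\smallsetminus\Q_\ell$. Its $B_\ell^\times$-equivariant reduction map sends $\Omega(F)$ onto the set of vertices of $\cl T$, and gives a surjection
\[ r:\cl U:=\Omega(F)\times Y\longrightarrow\cl V. \]
For $q\nmid N\ell$ the correspondence $T_q$ acts on $\cl U$ and $\cl V$ through $Y$, and so commutes with $r$.

\begin{teo}[\v Cerednik, Drinfeld] \label{CD}
There is an isomorphism $\Gamma\backslash(\Omega\times Y)\simeq X_F^{\rm an}$, written $u\mapsto[u]$, with the following properties.
\begin{enumerate}
\item It commutes with $T_q$ for all $q\nmid N\ell$.
\item The curve $X_F$ has a semistable model over $\cl O_F$ with dual graph $\cl G:=\Gamma\backslash(\cl T\times Y)$. The components of the special fibre are projective lines over $\F_{\ell^2}$ meeting at rational points, and the node indexed by $e$ has local equation $xy=\ell^{w(e)}$. For $u\in\cl U$, the point $[u]$ reduces to a smooth point of the component indexed by $r(u)$.
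\item Let $z_0\in\Omega(F)$ be a fixed point of $K_\ell^\times$. There are a Heegner point $P\in X(H)$ and an embedding $\iota:H\hookrightarrow F$ such that
\[ \iota(\sigma_tP)=[z_0,t]\qquad\text{for all $t\in\widehat K^{(\ell)\times}$}. \]
\end{enumerate}
\end{teo}

For the isomorphism and (1) see \cite[Ch. III, \S5]{BC}, and for (2) see also \cite[Proposition 3.2]{Ku}. Part (3) is Shimura's reciprocity law for the Heegner points of conductor $c_0$, read through the uniformization; see \cite[\S5]{BD98}, or \cite[\S1]{Ne} for an adelic account. It does not depend on the normalization of the Artin map, since one may replace $(P,\iota)$ by $(\tau P,\iota\tau)$.

We add two observations. The group $K_\ell^\times=\Q_\ell^\times(\cl O_c\otimes\Z_\ell)^\times$ fixes the vertex $1$ of $\cl T$ and permutes its neighbours transitively, so it fixes no other vertex. Hence
\begin{equation} \label{red}
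r(z_0,t)=t\qquad\text{for all $t\in\widehat K^{(\ell)\times}$}.
\end{equation}
Next, a torsion element of $B^\times/\Q^\times$ lies in $L^\times/\Q^\times$ for some quadratic field $L$, and this group embeds in $L^\times$ by $b\mapsto b/\bar b$. The order of the element therefore divides $4$ or $6$, and \emph{all the $w(x)$ and $w(e)$ are prime to $p$}.

\section{The explicit reciprocity law}

\subsection{From harmonic functions to points}

\begin{lemma} \label{harmonic-lemma}
Let $h:\cl V\to\F_p$ be a $\Gamma$-invariant function with $T_\ell h=(\ell+1)h$. There is a unique homomorphism $\lambda_h:J(F)\to\F_p$ such that
\[ \lambda_h\bigl([u]-[u']\bigr)=h(r(u))-h(r(u'))\qquad\text{for all $u,u'\in\cl U$}. \]
\end{lemma}

\begin{proof}
Resolving the nodes in Theorem \ref{CD} gives a regular model whose dual graph $\cl G'$ is obtained from $\cl G$ by replacing each edge $e$ with a chain of $w(e)$ edges. Let $\cl J$ be the N\'eron model of $J_F$. By Raynaud's description of $\cl J$ \cite[\S\S9.2, 9.5, 9.6]{BLuR}, the special fibre of $\cl J^0$ is a split torus, and specialization of divisors identifies $J(F)/\cl J^0(\cl O_F)$ with the group of degree zero divisors on the vertices of $\cl G'$ modulo the divisors $\sum_{x'\sim x}(x'-x)$. Here $x$ is any vertex, and the sum has one term for each edge at $x$. The group $\cl J^0(\cl O_F)$ is an extension of a power of $\F_{\ell^2}^\times$ by a pro-$\ell$ group, so it is $p$-divisible. Consequently $\Hom(J(F),\F_p)$ is the space, modulo constants, of $\F_p$-valued functions $h'$ on the vertices of $\cl G'$ that are \emph{harmonic}, meaning that $\sum_{x'\sim x}(h'(x')-h'(x))=0$ at every $x$.

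Harmonicity at the new vertices says that $h'$ is an arithmetic progression along each chain. As $p\nmid w(e)$, every function on the vertices of $\cl G$ has exactly one extension with this property. Since $r$ is onto, this proves uniqueness.

For existence, let $h'$ be this extension of $h$ and let $x\in\cl V$. An edge $e$ of $\cl G$ at the image of $x$, with other end $x_e$, lifts to $w(x)/w(e)$ edges of $\cl T\times Y$ at $x$. The sum expressing harmonicity of $h'$ at the image of $x$ is thus
\[ \sum_e\frac{h(x_e)-h(x)}{w(e)}=\frac{(T_\ell h)(x)-(\ell+1)h(x)}{w(x)}=0. \qedhere \]
\end{proof}

This lemma is dual to the description of the specialization map in Edixhoven's appendix to \cite{BD97}. It is all that we retain of the level raising arguments of \cite{Ri}, \cite{BD05} and \cite{Ne}.

\subsection{From points to torsion}

The next lemma is the non-degeneracy, in our situation, of a pairing of Tate--Lichtenbaum type (compare \cite{FR}). Recall from \eqref{mu} that $H^1(F,\mu_p)=\F_p$.

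\begin{lemma} \label{toric-lemma}
The map $\psi\mapsto\psi_*\circ\delta$ is an isomorphism
\[ \Hom_{G_F}(J[p],\mu_p)\overset\simeq\longrightarrow\Hom(J(F),\F_p). \]
\end{lemma}

\begin{proof}
Both groups have order $\#J(F)[p]$, the first by the Weil pairing and the second by \eqref{count}. So it is enough to prove injectivity. Since $J_F$ has split toric reduction, there is a $G_F$-equivariant uniformization $J(\bar F)=(\bar F^\times)^d/\Lambda$, where $\Lambda\subset(F^\times)^d$ is a lattice \cite[\S1]{BL}. It gives an exact sequence
\[ 0\longrightarrow\mu_p^d\longrightarrow J[p]\longrightarrow\Lambda/p\Lambda\longrightarrow0. \]
The restriction of $\psi$ to $\mu_p^d$ has the form $(\zeta_i)\mapsto\prod\zeta_i^{n_i}$. Then $\psi_*\circ\delta$ sends the image of $(x_i)\in(F^\times)^d$ to the class of $\prod x_i^{n_i}$ in $F^\times/F^{\times p}$. If $\psi_*\circ\delta=0$, every $n_i$ is thus divisible by $p$, and $\psi$ factors through $\Lambda/p\Lambda$. As $G_F$ acts trivially on this quotient and $\mu_p(F)=1$, the map $\psi$ is trivial.
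\end{proof}

\subsection{Construction of the class $\kappa$}

We need the following result of pure algebra \cite[Theorem 1]{BLeR}.

\begin{teo}[Boston--Lenstra--Ribet] \label{blr}
Let $V$ be an absolutely irreducible two-dimensional representation of a group over a field. Let $M$ be a finite-dimensional representation over the same field, such that each element of the group satisfies on $M$ its characteristic polynomial on $V$. Then $M$ is a direct sum of copies of $V$.
\end{teo}

Take $P$ and $\iota$ as in Theorem \ref{CD}, extend $\iota$ to $\bar\Q\hookrightarrow\bar F$, and let $\loc:H^1(H,E[p])\to H^1(F,E[p])$ be the resulting restriction map. Here is the form in which we prove the first reciprocity law of Bertolini and Darmon.

\begin{teo} \label{reciprocity}
There is a class $\kappa\in H^1(H,E[p])$ such that
\begin{enumerate}
\item $\res_v(\kappa)\in\delta(E(H_v))$ for every finite place $v\nmid N\ell$;
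\item $\omega_*\loc(\sigma\kappa)=\phi(\sigma)$ in $H^1(F,\mu_p)=\F_p$ for every $\sigma\in G_c$.
\end{enumerate}
\end{teo}

\begin{proof}
Define $h:\cl V\to\F_p$ by $h(x):=\epsilon^{n(x)}\phi(x)$. This function is $\Gamma$-invariant, and
\[ T_\ell h=\epsilon a_\ell h=(\ell+1)h,\qquad T_qh=a_qh\quad\text{for $q\nmid N\ell$}. \]
By Lemmas \ref{harmonic-lemma} and \ref{toric-lemma} there is a $G_F$-map $\psi:J[p]\to\mu_p$ with $\psi_*\circ\delta=\lambda_h$. For $q\nmid N\ell$, part (1) of Theorem \ref{CD} and the uniqueness in Lemma \ref{harmonic-lemma} give $\lambda_h\circ T_q=\lambda_{T_qh}=a_q\lambda_h$. The injectivity in Lemma \ref{toric-lemma} then shows that $\psi\circ(T_q-a_q)$ is trivial. So $\psi$ factors through the $G_\Q$-module
\[ M:=J[p]\Big/\sum_{q\nmid N\ell}(T_q-a_q)J[p]. \]
By \eqref{ES} and the \v Cebotarev theorem, each $g\in G_\Q$ satisfies on $M$ the characteristic polynomial of $\rho(g)$. Hence $M\simeq E[p]^m$ for some $m\geq0$, by Theorem \ref{blr}. On each summand $\psi$ is a multiple of $\omega$, by \S\ref{local-subsec}. The corresponding linear combination of the $m$ projections is a $G_\Q$-map
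\[ \pi:J[p]\longrightarrow E[p]\qquad\text{with}\qquad\omega\circ\pi=\psi. \]

Choose a prime $q\nmid N\ell p$ with $\rho(\mathrm{Frob}_q)=-1$, so that $\alpha:=a_q-q-1\equiv-4$ is invertible modulo $p$. The divisor $(T_q-q-1)P$ has degree zero. Let $\xi\in J(H)$ be its class, and set
\[ \kappa:=\alpha^{-1}\pi_*\delta(\xi). \]
Both $J$ and $E$ have good reduction outside $N\ell$, and $p$ is unramified in $H$, so (1) follows from Lemma \ref{good-lemma}. For (2), write $\sigma=\sigma_t$ with $t\in\widehat K^{(\ell)\times}$. Using part (3) of Theorem \ref{CD} and \eqref{red}, we find
\[ \alpha\cdot\omega_*\loc(\sigma\kappa)=\psi_*\delta\bigl(\iota(\sigma\xi)\bigr)=\lambda_h\bigl((T_q-q-1)[z_0,t]\bigr)=\alpha\,h(t)=\alpha\,\phi(\sigma). \qedhere \]
\end{proof}

\section{Annihilating the Selmer group}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{ann}]
Let $\ell$ be an admissible prime, with $\loc$ and $\kappa$ as above. For $s\in\Sel_p(E/H)$ the class $\loc(s)$ is unramified, because $E$ has good reduction at $\ell\neq p$. The unramified cohomology of $\mu_p$ over $F$ is $\mu_p/(\ell^2-1)\mu_p=0$. So \eqref{split} allows us to write $\loc(s)=y(s)Q$, where $y:\Sel_p(E/H)\to H^1(F,\F_p)$ is a homomorphism.

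Apply \eqref{global} to $\kappa$ and $s$. The archimedean places are complex and contribute nothing. At $v\mid N$ we have $\res_v(s)=0$, by \eqref{count} and condition (3) of Assumption \ref{ass-p}. At a finite place $v\nmid N\ell$ both classes lie in the isotropic subgroup $\delta(E(H_v))$. Only the places above $\ell$ are left. If $(\ell)$ denotes the class of $\ell$ in $H^1(F,\mu_p)$, Theorem \ref{reciprocity} gives
\begin{align*}
0&=\sum_{\sigma\in G_c}\inv_F\bigl(\loc(\sigma\kappa)\cup\loc(\sigma s)\bigr)=\sum_{\sigma\in G_c}\inv_F\bigl(\omega_*\loc(\sigma\kappa)\cup y(\sigma s)\bigr)\\
&=\sum_{\sigma\in G_c}\phi(\sigma)\inv_F\bigl((\ell)\cup y(\sigma s)\bigr)=\inv_F\bigl((\ell)\cup y(\theta s)\bigr).
\end{align*}
The class $(\ell)$ generates $H^1(F,\mu_p)$, which is dual to $H^1(F,\F_p)$ by local class field theory. Therefore $y(\theta s)=0$, that is, $\loc(\theta s)=0$.

Replacing $s$ by its conjugates under the abelian group $G_c$, we see that $\theta s$ is trivial at all places above $\ell$. This holds for every admissible $\ell$, so $\theta s=0$ by Proposition \ref{cebotarev}.
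\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Form $\theta$ with $c_0$ equal to the conductor of $\chi$, so that $\chi(\theta)\neq0$ by \eqref{nonzero}. Almost every prime $p$ satisfies Assumption \ref{ass-p} and is prime to the norm of $\chi(\theta)$. For such a $p$ and any $\fr p$ above it, $\chi(\theta)$ is a unit of $\W$, and by Theorem \ref{ann} it kills $\Sel_p(E/H)\otimes_\chi\W$. This module is therefore zero, and so is its quotient $\Sha(E/H)[p]\otimes_\chi\W$.
\end{proof}

\begin{rem}
Since $\Sel_p(E/H)$ is $\tau$-stable, it is also killed by $\tau\theta\tau^{-1}=\sum_\sigma\phi(\sigma)\sigma^{-1}$. Under Assumption \ref{ass-p}, the conclusion of Theorem \ref{main} thus holds as soon as one of $\chi(\theta)$, $\chi^{-1}(\theta)$ lies outside $\fr p$. For $c_0=c$ the second number is the algebraic part of the $L$-value used in \cite{LV}. Hence every pair $(p,\fr p)$ allowed there is covered here, and the requirements that $p$ divide neither $\#G_c$ nor the modular degree of $E$ can be dropped.
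\end{rem}

\subsection{Applications} \label{appl-subsec}

Of the statements below, the first is proved in \cite{LV}, the second is due to Bertolini and Darmon \cite{BD97}, and the third is a consequence of Kolyvagin's work \cite{Ko}.

\begin{coro}
Suppose that $L_K(f,\chi,1)\neq0$.
\begin{enumerate}
\item For almost all $p$, all $\fr p\mid p$ and all $1\leq n\leq\infty$, the modules $\Sel_{p^n}(E/H)\otimes_\chi\W$ and $\Sha(E/H)[p^n]\otimes_\chi\W$ are zero.
\item The $\chi$-eigenspace of $E(H)\otimes\C$ is zero.
\item If $\chi$ is trivial, then $E(K)$ is finite and $\Sel_p(E/K)=0$ for almost all $p$.
\end{enumerate}
\end{coro}

\begin{proof}
Take $\theta$ and $p$ as in the proof of Theorem \ref{main}. By \eqref{descent}, $\theta$ kills $E(H)/pE(H)$ and $\Sha(E/H)[p]$. Then $\theta^n$ kills $E(H)/p^nE(H)$ and $\Sha(E/H)[p^n]$, so $\theta^{2n}$ kills $\Sel_{p^n}(E/H)$. This gives (1) for finite $n$, and the case $n=\infty$ follows by passing to the direct limit.

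The group $E(H)$ is finitely generated and $\theta E(H)\subset pE(H)$ for infinitely many $p$, so $\theta$ kills $E(H)\otimes\C$. It acts on the $\chi$-eigenspace as $\chi(\theta)\neq0$, which proves (2).

Finally, let $\chi$ be trivial and assume also that $p\nmid\#G_c$. Restriction embeds $\Sel_p(E/K)$ in $\Sel_p(E/H)^{G_c}$, on which $\theta$ acts as the integer $\chi(\theta)$, prime to $p$. Thus $\Sel_p(E/K)=0$. In particular $E(K)/pE(K)=0$, so $E(K)$ is finite.
\end{proof}

\begin{thebibliography}{BLuR}

\bibitem[BD97]{BD97} M. Bertolini, H. Darmon, \emph{A rigid analytic Gross--Zagier formula and arithmetic applications}, with an appendix by B. Edixhoven, Ann. of Math. (2) \textbf{146} (1997), 111--147.

\bibitem[BD98]{BD98} M. Bertolini, H. Darmon, \emph{Heegner points, $p$-adic $L$-functions, and the Cerednik--Drinfeld uniformisation}, Invent. Math. \textbf{131} (1998), 453--491.

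\bibitem[BD05]{BD05} M. Bertolini, H. Darmon, \emph{Iwasawa's main conjecture for elliptic curves over anticyclotomic $\Z_p$-extensions}, Ann. of Math. (2) \textbf{162} (2005), 1--64.

\bibitem[BL]{BL} S. Bosch, W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

\bibitem[BLuR]{BLuR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BLeR]{BLeR} N. Boston, H. W. Lenstra, K. A. Ribet, \emph{Quotients of group rings arising from two-dimensional representations}, C. R. Acad. Sci. Paris S\'er. I \textbf{312} (1991), 323--328.

\bibitem[BC]{BC} J.-F. Boutot, H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque \textbf{196--197} (1991), 45--158.

\bibitem[CST]{CST} L. Cai, J. Shu, Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

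\bibitem[Ch]{Ch} M. Chida, \emph{Selmer groups and central values of $L$-functions for modular forms}, Ann. Inst. Fourier \textbf{67} (2017), 1231--1276.

\bibitem[FR]{FR} G. Frey, H.-G. R\"uck, \emph{A remark concerning $m$-divisibility and the discrete logarithm in the divisor class group of curves}, Math. Comp. \textbf{62} (1994), 865--874.

\bibitem[Ki]{Ki} C.-H. Kim, \emph{On the Fitting ideals of anticyclotomic Selmer groups of elliptic curves with good ordinary reduction}, arXiv:2505.09125.

\bibitem[Ko]{Ko} V. A. Kolyvagin, \emph{Euler systems}, in: The Grothendieck Festschrift, Vol. II, Birkh\"auser, 1990, 435--483.

\bibitem[Ku]{Ku} A. Kurihara, \emph{On some examples of equations defining Shimura curves and the Mumford uniformization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1979), 277--300.

\bibitem[LV]{LV} M. Longo, S. Vigni, \emph{On the vanishing of Selmer groups for elliptic curves over ring class fields}, J. Number Theory \textbf{130} (2010), 128--163; arXiv:0806.4267.

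\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. \textbf{64} (2012), 588--668.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[Ri]{Ri} K. A. Ribet, \emph{On modular representations of $\Gal(\bar\Q/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem[Se]{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Sh]{Sh} G. Shimura, \emph{Construction of class fields and zeta functions of algebraic curves}, Ann. of Math. (2) \textbf{85} (1967), 58--159.

\bibitem[Sw]{Sw} N. Sweeting, \emph{Kolyvagin's conjecture, bipartite Euler systems, and higher congruences of modular forms}, arXiv:2012.11771.

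\bibitem[Ta]{Ta} M. Tamiozzo, \emph{On the Bloch--Kato conjecture for Hilbert modular forms}, arXiv:1911.05019.

\bibitem[Th]{Th} F. Thaine, \emph{On the ideal class groups of real abelian number fields}, Ann. of Math. (2) \textbf{128} (1988), 1--18.

\end{thebibliography}

\end{document}
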